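\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}

\title[Hodge loci of two linear subvarieties]{A short proof of a theorem on Hodge loci of combinations of two linear subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kloosterman disproved a conjecture of Movasati by constructing cubic and quartic hypersurfaces with two $k$-planes $\Pi_1,\Pi_2$ at which the Hodge locus of $[\Pi_1]+\lambda[\Pi_2]$ is no larger than that of the pair of planes, for almost all $\lambda$. We give a short proof of his theorem. It treats all cases and all dimensions with one equation, needs no computer, and determines the exceptional values of $\lambda$ in each case.
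\end{abstract}
\maketitle

\section{Introduction}\label{secInt}
Let $X\subset\Ps^{2k+1}$ be a smooth complex hypersurface of degree $d\geq 3$, and write $U_d$ for the parameter space of such hypersurfaces. A Hodge class $\gamma\in H^{2k}(X,\Q)$ determines a germ of analytic subscheme $\NL(\gamma)$ of $U_d$ at $X$, consisting of the deformations on which $\gamma$ stays a Hodge class. We write $\NL(\gamma_1,\gamma_2)$ for the scheme-theoretic intersection $\NL(\gamma_1)\cap\NL(\gamma_2)$.

Assume that $X$ contains $k$-planes $\Pi_1,\Pi_2$ with $\dim\Pi_1\cap\Pi_2=k-c$. For $\lambda\in\Q$ there is an inclusion
\[ \NL([\Pi_1],[\Pi_2])\subset\NL([\Pi_1]+\lambda[\Pi_2]),\]
and one asks when it is an equality. For standard pairs of planes on the Fermat hypersurface and $\lambda\neq0$, Villaflor \cite{Vil} proved that equality holds if $(c-1)(d-2)>2$, and that otherwise the right hand side has a larger tangent space. For $c\geq 2$ this leaves $(d,c)=(3,2),(3,3),(4,2)$. Computations at the Fermat cubic led Movasati to the following prediction, which we quote in the form considered in \cite{Klo}.

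\begin{conjecture}[{\cite[Conjecture 19.1(2)]{Mov}}]\label{conMov}
If $d=c=3$ and $\lambda\in\Q^*$, then $\NL([\Pi_1],[\Pi_2])$ has codimension one in $\NL([\Pi_1]+\lambda[\Pi_2])$.
\end{conjecture}

Kloosterman \cite[Theorem 1.2]{Klo} showed that this fails for every $k\geq5$. We reprove his result in the following form.

\begin{theorem}\label{thmMain}
Let $(d,c)\in\{(3,2),(3,3)\}$ and $k\geq5$, or let $(d,c)=(4,2)$ and $k\geq3$. There is a smooth hypersurface $X\subset\Ps^{2k+1}$ of degree $d$, containing $k$-planes $\Pi_1,\Pi_2$ which meet in dimension $k-c$, such that for $\lambda\in\Q$ the following are equivalent:
\begin{enumerate}
\item $\lambda\notin\{0,(-1)^{c+1}\}$;
\item $T_X\NL([\Pi_1]+\lambda[\Pi_2])=T_X\NL([\Pi_1],[\Pi_2])$;
\item $\NL([\Pi_1]+\lambda[\Pi_2])=\NL([\Pi_1],[\Pi_2])$ as analytic schemes near $X$.
\end{enumerate}
\end{theorem}

Thus the exceptional set is $\{0,1\}$ for $(d,c)=(3,3)$ and $\{0,-1\}$ for $(4,2)$, as in \cite{Klo}. For $(3,2)$, where \cite{Klo} asserts only that it is finite, it is $\{0,-1\}$.

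The original proof bounds the number of degenerate members of a pencil of bilinear forms, checks the rank of a Gram matrix in three examples with computer algebra, and proceeds by induction on $k$. The nonzero exceptional values are then found by two explicit degenerations of cycles.

We replace these steps by one observation. If $g$ is tangent to $\NL([\Pi_1]+\lambda[\Pi_2])$, then the derivatives in the direction $g$ of the periods of $\Pi_1$ and $\Pi_2$ are proportional. Hence they factor through a small Gorenstein algebra $B$ attached to $\Pi_1\cap\Pi_2$. Duality in $B$ turns $g$ into an element $b\in B$ satisfying
\[ (\lambda+(-1)^c)\,bD=0\]
for an explicit polynomial $D$. We choose $X$ such that $D$ is, in $B$, a power of a linear form. The theorem then comes down to reading off a few coefficients of that power. The only substantial results we quote are the classical theorems of Macaulay and Griffiths stated in Section~\ref{secPrelim}.

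Several ingredients have earlier sources. The Gorenstein ideal of a Hodge class goes back to Voisin \cite{VoiNL} and Otwinowska \cite{Otw}. Its description for a linear subvariety and the smoothness of $\NL([\Pi_1],[\Pi_2])$ are known \cite{Vil,Klo}, and we include proofs. Our equation is a variant of the examples in \cite[Section 4]{Klo} and \cite[Section 4]{KloOne}. An involution exchanging the planes is used in \cite{Klo}, and monomial bases like those of Lemma~\ref{lemIdeals} are used in \cite{KloOne}. The polynomial $D$ is the determinant that gives the direction of the deformations in \cite[Section 6]{Klo}, and its role here is the usual role of a determinant in linkage of complete intersections. Our contribution is the use of $D$ to control all tangent vectors for all $\lambda$ at once.

Section~\ref{secPrelim} collects the background. In Section~\ref{secCon} we write down $X$ and compute the ideals of the two planes, and in Section~\ref{secMov} we prove Theorem~\ref{thmMain}.

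\section{Preliminaries}\label{secPrelim}

\subsection{Artinian Gorenstein algebras}
We use the following duality theorem, see \cite[Theorem 6.19]{Voi}.

\begin{theorem}[Macaulay]\label{thmMac}
Let $g_1,\dots,g_n$ be forms of positive degree in $n$ variables whose only common zero is the origin. Let $R$ be the quotient of the polynomial ring by these forms, and put $N=\sum(\deg g_i-1)$. Then $\dim R_N=1$, and the multiplication $R_a\times R_{N-a}\to R_N$ is a perfect pairing for $0\leq a\leq N$.
\end{theorem}

\subsection{Periods and Hodge loci}
Let $S$ be the homogeneous coordinate ring of $\Ps^{2k+1}$, let $X=V(f)$ be smooth of degree $d$, and let $J$ be the Jacobian ideal of $f$. Put $t=(k+1)(d-2)$ and assume $t\geq d$. We regard Hodge loci as germs at $f$ in the vector space $S_d$. These are the inverse images of the loci in $U_d$ under a submersion, so this does not affect Theorem~\ref{thmMain}.

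Let $\Omega$ be the contraction of the standard volume form on $\C^{2k+2}$ with the Euler vector field. The next result is from \cite{Gri}, see also \cite[Section 6.1]{Voi}.

\begin{theorem}[Griffiths]\label{thmGri}
For $1\leq p\leq 2k+1$, the classes $\res(P\Omega/f^p)$ with $P\in S_{pd-2k-2}$ span $F^{2k+1-p}H^{2k}(X,\C)_{\prim}$.
\end{theorem}

For a Hodge class $\gamma$ define a linear form, depending linearly on $\gamma$, by
\[ \sigma_\gamma:S_t\to\C,\qquad \sigma_\gamma(P)=\int_X\gamma\cup\res\frac{P\Omega}{f^{k+1}}.\]

\begin{lemma}\label{lemTan}
We have $T_f\NL(\gamma)=\{g\in S_d : \sigma_\gamma(gh)=0\text{ for all }h\in S_{t-d}\}$.
\end{lemma}
\begin{proof}
Let $\cH$ be the bundle with fibres $H^{2k}(V(f'),\C)$, for $f'$ near $f$. By definition $\NL(\gamma)$ is the zero scheme of the section of $\cH/F^k\cH$ given by the flat extension of $\gamma$. This bundle is dual to $F^{k+1}\cH$, which consists of primitive classes. By Theorem~\ref{thmGri} the ideal of $\NL(\gamma)$ is therefore generated by the functions
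\[ f'\mapsto\int_{V(f')}\gamma\cup\res\frac{h\Omega}{(f')^{k}},\qquad h\in S_{t-d}.\]
Up to a constant factor, such a function is the integral of $h\Omega/(f')^k$ over a fixed tube around a cycle dual to $\gamma$. Differentiating under the integral sign shows that its derivative at $f$ in the direction $g$ is $-k\sigma_\gamma(gh)$.
\end{proof}

\begin{lemma}\label{lemMove}
Let $Y\subset X$ be a finite union of $k$-planes. There is a smooth germ $M\subset S_d$ at $f$ with $T_fM=(J+I(Y))_d$, such that $M\subset\NL([\Pi])$ for each plane $\Pi$ of $Y$.
\end{lemma}
\begin{proof}
The differential at $(1,f)$ of the map
\[ \GL_{2k+2}(\C)\times I(Y)_d\to S_d,\qquad (A,f')\mapsto f'\circ A,\]
has image $J_d+I(Y)_d$. Take a smooth germ at $(1,f)$ whose tangent space is a complement to the kernel of this differential, and let $M$ be its image. The hypersurface $V(f'\circ A)$ contains $A^{-1}\Pi$, so $M\subset\NL([\Pi])$ as sets. As $M$ is reduced, this is an inclusion of schemes.
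\end{proof}

\section{Construction of the hypersurface}\label{secCon}
From now on $(d,c,k)$ is as in Theorem~\ref{thmMain}. Put $r=k+1-c$ and write
\[ S=\C[x_1,\dots,x_c,\,y_1,\dots,y_c,\,z_1,\dots,z_r,\,w_1,\dots,w_r].\]
In lists of generators, $i,i'$ run from $1$ to $c$ and $m$ runs from $1$ to $r$.

\begin{construction}\label{conX}
For $s\in\C$ put
\[ \ell=z_1+\dots+z_r,\qquad q_i=x_i^{d-2}+y_i^{d-2}+s\ell^{d-2},\]
\[ f=\sum_{i=1}^c x_iy_iq_i+\sum_{m=1}^r w_m(w_m^{d-1}+z_m^{d-1}).\]
For $s=0$ this is a sum of squarefree binary forms in disjoint pairs of variables, so $V(f)$ is smooth. Hence $V(f)$ is smooth for all but finitely many $s$. Fix such an $s\neq0$ and let $X=V(f)$. It contains the $k$-planes
\[ \Pi_1=V(y_i,w_m),\qquad \Pi_2=V(x_i,w_m),\]
which meet in dimension $r-1=k-c$.
\end{construction}

For $j=1,2$ put $I_j=J+I(\Pi_j)$ and $\sigma_j=\sigma_{[\Pi_j]}$. Further, let
\[ I=J+I(\Pi_1\cup\Pi_2),\qquad B=\C[z_1,\dots,z_r]/\langle z_m^{d-1}\rangle,\qquad D=q_1\cdots q_c.\]
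Reducing the partial derivatives of $f$ modulo $I(\Pi_1\cup\Pi_2)=\langle x_iy_{i'},w_m\rangle$ gives
\begin{equation}\label{eqI}
I=\langle x_iy_{i'},\,x_iq_i,\,y_iq_i,\,w_m,\,z_m^{d-1}\rangle,
\end{equation}
and hence
\begin{equation}\label{eqIj}
I_1=\langle y_i,\,x_iq_i,\,w_m,\,z_m^{d-1}\rangle,\qquad I_2=\langle x_i,\,y_iq_i,\,w_m,\,z_m^{d-1}\rangle.
\end{equation}
In particular $S/(I_1+I_2)=B$. Theorem~\ref{thmMac} applies to $S/I_1$ and $S/I_2$ with $N=t$, and to $B$ with $N=r(d-2)$.

\begin{lemma}\label{lemIdeals}
Let $a$ run over $\{0,\dots,d-2\}^c$.
\begin{enumerate}
\item The $B$-modules $S/I_1$ and $S/I_2$ are free, with bases $\{x^a\}$ and $\{y^a\}$.
\item $I=I_1\cap I_2$.
\item $D\cdot(I_1+I_2)\subset I$ and $D\notin I_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $S/I_1=B[x_1,\dots,x_c]/\langle x_i^{d-1}+s\ell^{d-2}x_i\rangle$, and the $i$-th relation is a monic polynomial in $x_i$ alone. The same holds for $S/I_2$ and the $y_i$.

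(2) Clearly $I\subset I_1\cap I_2$. By \eqref{eqI}, every element of $S/I$ can be written as $u+v$, where $u$ is a $B$-linear combination of the $x^a$, and $v$ is one of the $y^a$ with $a\neq0$. If $u+v$ vanishes in $S/I_1$, then $u=0$ by (1). If it also vanishes in $S/I_2$, then $v=0$ by (1).

(3) The inclusion holds because $x_iD$, $y_iD$, $w_m$ and $z_m^{d-1}$ lie in $I$. In $S/I_1$ we have $D=\prod(x_i^{d-2}+s\ell^{d-2})$, whose coefficient at the basis element $(x_1\cdots x_c)^{d-2}$ is $1$.
\end{proof}

\begin{lemma}\label{lemPer}
Let $P$ be a form of degree $n\leq t$. Then $P\in I_j$ if and only if $\sigma_j(PS_{t-n})=0$. In particular $T_f\NL([\Pi_j])=(I_j)_d$ and $T_f\NL([\Pi_1],[\Pi_2])=I_d$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lemTan} and~\ref{lemMove}, $\sigma_j$ vanishes on $(I_j)_dS_{t-d}$. This space is $(I_j)_t$, because $I_j$ is generated in degrees less than $d$.

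Suppose $\sigma_j=0$. By Theorem~\ref{thmGri} the class $[\Pi_j]$ is then orthogonal to $H^{k,k}(X)_{\prim}$, so it equals $\frac1dH^k$, with $H$ the hyperplane class. Its self-intersection would be $1/d$, which is not an integer.

Hence $\sigma_j$ induces an isomorphism $(S/I_j)_t\to\C$, and the first claim follows from Theorem~\ref{thmMac}. The others follow from Lemmas~\ref{lemTan} and~\ref{lemIdeals}(2).
\end{proof}

The next lemma supplies the sign in Theorem~\ref{thmMain}.

\begin{lemma}\label{lemSign}
The formula $\tau(h)=\sigma_1(Dh)$ defines an isomorphism $\tau:B_{r(d-2)}\to\C$. Moreover, $\sigma_2(Dh)=(-1)^c\tau(h)$ for all $h\in S_{r(d-2)}$.
\end{lemma}
\begin{proof}
Note that $\deg D+r(d-2)=t$. By Lemmas~\ref{lemIdeals}(3) and~\ref{lemPer}, the form $\tau$ vanishes on $(I_1+I_2)_{r(d-2)}$ and is not zero. This proves the first claim.

Let $\iota$ be the linear involution exchanging $x_i$ and $y_i$ for every $i$. It fixes $f$ and $D$, maps $\Pi_1$ to $\Pi_2$, and acts trivially on $B$. Its determinant is $(-1)^c$, so $\iota^*\Omega=(-1)^c\Omega$. Therefore
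\[ \sigma_2(Dh)=\int_{\Pi_1}\iota^*\res\frac{Dh\,\Omega}{f^{k+1}}=(-1)^c\tau(\iota^*h)=(-1)^c\tau(h).\qedhere\]
\end{proof}

\section{Movasati's conjecture}\label{secMov}
Put $e=d-c(d-2)$. Then $e=1$ if $(d,c)=(3,2)$, and $e=0$ in the other two cases. Since $e+(t-d)=r(d-2)$, Theorem~\ref{thmMac} and Lemma~\ref{lemSign} give a perfect pairing
\begin{equation}\label{eqDual}
B_e\times B_{t-d}\to\C,\qquad (b,h)\mapsto\tau(bh).
\end{equation}

\begin{proposition}\label{prpKey}
If $g\in T_f\NL([\Pi_1]+\lambda[\Pi_2])$, then there is a form $b$ of degree $e$ with
\[ g\equiv bD \bmod I_1\qquad\text{and}\qquad \lambda g\equiv(-1)^{c+1}bD\bmod I_2.\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lemTan} we have $\sigma_1(gh)=-\lambda\sigma_2(gh)$ for all $h\in S_{t-d}$. The left side vanishes for $h\in I_1$ and the right side for $h\in I_2$. So both sides define the same linear form on $B_{t-d}$. By \eqref{eqDual} this form is $h\mapsto\tau(bh)$ for some $b$ of degree $e$. Using Lemma~\ref{lemSign} we obtain, for all $h\in S_{t-d}$,
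\[ \sigma_1(gh)=\tau(bh)=\sigma_1(bDh),\qquad \lambda\sigma_2(gh)=-\tau(bh)=(-1)^{c+1}\sigma_2(bDh).\]
Lemma~\ref{lemPer} now gives the two congruences.
\end{proof}

\begin{lemma}\label{lemInj}
Multiplication by $D$ is an injective map $B_e\to B_d$.
\end{lemma}
\begin{proof}
In $B$ we have $D=s^c\ell^{c(d-2)}$, and $s\neq0$.

If $(d,c)=(3,3)$, then $r\geq3$, and $\ell^3$ contains the term $6z_1z_2z_3$, so it is nonzero in $B$. If $(d,c)=(4,2)$, then $r\geq2$, and $\ell^4$ contains the term $6z_1^2z_2^2$, so it is nonzero in $B$. This suffices, as $e=0$ in both cases.

If $(d,c)=(3,2)$, then $r\geq4$. Suppose $\ell^2\sum b_mz_m=0$ in $B$. For distinct $m,n,p$, the coefficient of $z_mz_nz_p$ gives $b_m+b_n+b_p=0$. Since $r\geq 4$, comparing two triples that differ in one index shows that all $b_m$ are equal. Hence they are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Take $X$ from Construction~\ref{conX}, and write $Z_\lambda=\NL([\Pi_1]+\lambda[\Pi_2])$. Recall that $T_f\NL([\Pi_1],[\Pi_2])=I_d$ is contained in $T_fZ_\lambda$.

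$(1)\Rightarrow(2)$. Let $g\in T_fZ_\lambda$ and take $b$ as in Proposition~\ref{prpKey}. Reading both congruences in $B=S/(I_1+I_2)$ gives
\[ (\lambda+(-1)^c)\,bD=0\quad\text{in }B.\]
As $\lambda\neq(-1)^{c+1}$, Lemma~\ref{lemInj} yields $b\in I_1+I_2$. So $bD\in I$ by Lemma~\ref{lemIdeals}(3). The congruences now say that $g\in I_1$ and $\lambda g\in I_2$. As $\lambda\neq0$, we get $g\in I_1\cap I_2=I$.

$(2)\Rightarrow(3)$. Lemma~\ref{lemMove}, applied to $\Pi_1\cup\Pi_2$, gives a smooth germ $M$ with
\[ M\subset\NL([\Pi_1],[\Pi_2])\subset Z_\lambda,\qquad T_fM=I_d=T_fZ_\lambda.\]
Thus $\cO_{Z_\lambda,f}\to\cO_{M,f}$ is a surjection onto a regular local ring of the same embedding dimension. Such a map is an isomorphism, so the three germs coincide.

$(3)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$. For each excluded $\lambda$ we exhibit an element of $T_fZ_\lambda$ outside $I$. For $\lambda=0$ take $y_1z_1^{d-2}z_2$. It lies in $(I_1)_d=T_fZ_0$, but not in $I_2$, by Lemma~\ref{lemIdeals}(1). For $\lambda=(-1)^{c+1}$ take $bD$, where $b$ represents a nonzero element of $B_e$. By Lemma~\ref{lemSign},
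\[ (\sigma_1+\lambda\sigma_2)(bDh)=(1+(-1)^c\lambda)\,\tau(bh)=0\qquad\text{for all }h\in S_{t-d},\]
so $bD\in T_fZ_\lambda$. By Lemma~\ref{lemInj} the form $bD$ is nonzero in $B$, so it is not in $I$.
\end{proof}

In particular, Conjecture~\ref{conMov} fails at $X$ for every $k\geq5$ and every $\lambda\in\Q\setminus\{0,1\}$.

\begin{remark}
The three bounds on $k$ are the single inequality $(k+1)(d-2)\geq2d$, that is, $d+e\leq r(d-2)$. Its role can be seen as follows. The algebra $B$ is the cohomology ring of $(\Ps^{d-2})^r$ and $\ell$ is an ample class, an interpretation due to Stanley \cite{Sta}. By the hard Lefschetz theorem, $\ell^{d-e}:B_e\to B_d$ is injective whenever $0\leq e\leq d$ and $d+e\leq r(d-2)$.

Outside Lemma~\ref{lemInj} we used only $d\geq3$, $c\geq 1$, $e\geq0$, $r\geq2$ and $t\geq d$. So the same proof gives Theorem~\ref{thmMain} for $c=1$ and all $d\geq3$ with $(k+1)(d-2)\geq2d$. This is the main theorem of \cite{KloOne}, with exceptional set $\{0,1\}$ in every degree.
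\end{remark}

\end{document}
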